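\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\bk{{\Bbbk}}
\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cO{{\mathcal O}}
\newcommand\hO{\widehat{\mathcal O}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\hot{\mathbin{\widehat{\otimes}}}
\newcommand\aff{\operatorname{aff}}
\newcommand\ant{\operatorname{ant}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
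\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spec{\operatorname{Spec}}

\title{The structure of ind-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero, every connected ind-group is a
central extension of an affine ind-group by an anti-affine group which
is a union of commutative algebraic groups. Thus, Rosenlicht's structure
theorem holds in infinite dimension. We also obtain a form of
Chevalley's theorem for normal ind-groups, and show that quotients by
closed normal subgroups need not exist.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Two classical theorems reduce the study of a connected algebraic group
$G$ to that of affine groups and of commutative groups. By Chevalley's
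theorem, $G$ has an affine normal subgroup whose quotient is an abelian
variety. By Rosenlicht's theorem, $G$ has a central subgroup $G_{\ant}$
without non-constant regular functions, whose quotient is affine
(see \cite{Ch60, Ro56}, and \cite{Br17} for a modern account). This
structure theory was extended to quasi-compact group schemes by Perrin
\cite{Pe76}, and Chevalley's theorem was extended to normal algebraic
monoids by Brion and Rittatore \cite{BR07}. Here we treat the
infinite-dimensional algebraic groups of Shafarevich \cite{Sh66}, now
called ind-groups. The affine ones, which include the automorphism
groups of affine varieties and the Kac--Moody groups, are the subject of
\cite{FK18, Ku02}. Our aim is to reduce all ind-groups to these.

We first fix some terminology. The ground field $\bk$ is algebraically
closed, of characteristic zero. A variety is a reduced separated scheme
of finite type over $\bk$, possibly reducible. An \emph{ind-variety} is
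the union $X$ of a sequence of closed immersions of varieties
$X_1 \subseteq X_2 \subseteq \cdots$; it is \emph{affine} if all the
$X_n$ are. A morphism $X \to Y$ is a map which restricts on each $X_n$
to a morphism to some $Y_m$; filtrations for which the identity is an
isomorphism are not distinguished. A subset of $X$ is \emph{closed} if
it meets each $X_n$ in a closed subset, and is a \emph{closed
subvariety} if in addition it lies in some $X_n$. We say that $X$ is
\emph{anti-affine} if every morphism $X \to \bA^1$ is constant.

An \emph{ind-group} is a group $G = \bigcup G_n$ in the category of
ind-varieties; its identity element is denoted by $e$. An
\emph{algebraic subgroup} is a subgroup which is a closed subvariety,
and $G$ is \emph{nested} if the $G_n$ may be chosen to be algebraic
subgroups. The identity component of $G$ is a closed subgroup. If $G$ is
connected, then the $G_n$ may and will be chosen irreducible and
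containing $e$ (see \cite[Sec.~2.2]{FK18}). For a closed normal
subgroup $N$, we denote by $G/N$ the quotient as an fppf sheaf on the
category of schemes of finite type over $\bk$.

Let $G_{\ant}$ be the smallest closed subgroup of $G$ that contains all
the anti-affine algebraic subgroups. Our main result is the following:

\begin{theorem}\label{thm:main}
Let $G$ be a connected ind-group.

\smallskip\noindent
{\rm (i)} $G_{\ant}$ is connected, central, nested and anti-affine.

\smallskip\noindent
{\rm (ii)} $G/G_{\ant}$ is an affine ind-group, and every morphism from
$G$ to an affine ind-variety factors through it.

\smallskip\noindent
{\rm (iii)} More generally, $G/N$ is an affine ind-group for every closed
connected central subgroup $N$ containing $G_{\ant}$.
\end{theorem}

So the failure of an ind-group to be affine is always due to
finite-dimensional subgroups of its center. These anti-affine algebraic
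groups are classified in terms of abelian varieties, see \cite{Br09}.
No assumption is made on the singularities of the $G_n$, nor on their
quasi-projectivity, nor on the way in which $G$ is generated.

In contrast, Chevalley's theorem does not extend as it stands: a
non-affine connected ind-group may have no non-constant morphism to an
abelian variety (Example \ref{ex:torsion}). It takes the following form
when $G$ is \emph{normal}, i.e., when the irreducible varieties $G_n$
may be chosen normal.

\begin{theorem}\label{thm:chevalley}
Let $G = \bigcup G_n$ be a normal connected ind-group. Then the Albanese
morphisms $\alpha_n : (G_n,e) \to (\cA(G_n),0)$ are affine. They yield an
exact sequence of groups
$$
\CD
1 @>>> G_{\aff} @>>> G @>{\alpha}>> \varinjlim \cA(G_n) @>>> 0,
\endCD
$$
where $G_{\aff}$, filtered by the varieties $\alpha_n^{-1}(0)$, is an
affine ind-group.
\end{theorem}

Here the transition maps of the direct limit need not be injective, and
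$G_{\aff}$ need not be closed in $G$.

The usual proofs of the classical theorems rest on dimension
arguments, on the local finiteness of representations, and on the
existence of quotients. The first two tools are clearly lost for
ind-groups. We show that the third is lost as well, so that the
existence of the quotients is a substantial part of Theorem
\ref{thm:main}:

\begin{theorem}\label{thm:noquotient}
There is a homomorphism $\rho : G \to G'$ of connected affine ind-groups
such that $\rho(G)$ is not closed in $G'$, and $G/\Ker(\rho)$ is not an
ind-group.
\end{theorem}

We work instead with the poles of the Maurer--Cartan form $g^{-1}dg$.
A curve can go to infinity in $G$ only if this form has a pole, and
then the leading coefficient of the pole is tangent to an algebraic
subgroup. It follows that, modulo a central algebraic subgroup, the
adjoint representation restricts to a \emph{finite} morphism on any
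given closed subvariety.

To our knowledge, no structure theorem was available for arbitrary
ind-groups, but several ingredients have precedents. The adjoint
representation of an affine ind-group is studied in \cite{FK18}.
Perepechko and Zaidenberg \cite{PZ26} use Maurer--Cartan forms along
curves to compare the solvability of an ind-group, affine or not, with
that of its Lie algebra. Nestedness was proved for connected commutative
groups of automorphisms of affine varieties in \cite{CRX23}, and for
solvable ones in \cite{CKRS26}. The idea of attaching a subgroup to a
curve going to infinity is due to Peterzil and Steinhorn \cite{PS99};
see \cite{KSY23} for linear algebraic groups. The use of the map
$(x,y) \mapsto x^{-1}y$ near the diagonal comes from Weil's extension
theorem \cite[Sec.~4.4]{BLR90}. Finally, our proof of Theorem
\ref{thm:chevalley} uses Picard varieties, as did Chevalley's;
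the related problem of contracting the diagonal of a smooth
projective variety is solved in \cite{CG25}.

Section \ref{sec:applications} draws consequences of Theorem
\ref{thm:main} and discusses its limits. The tools are developed in
Section \ref{sec:auxiliary}, and the theorem is proved in Section
\ref{sec:proof}. Theorems \ref{thm:chevalley} and \ref{thm:noquotient}
are proved in Section \ref{sec:normal}.

\section{Some applications}
\label{sec:applications}

In this section, $G$ denotes a connected ind-group, and $Z^0$ the
identity component of its center. The regular functions on an affine
ind-variety separate its points, since they extend from each term of the
filtration to the next one. So an ind-group which is both affine and
anti-affine is trivial. As $G_{\ant}$ is a union of algebraic subgroups
of $Z^0$, Theorem \ref{thm:main} yields:

\begin{corollary}\label{cor:affine}
$G$ is affine if and only if all its algebraic subgroups are affine;
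it suffices to consider the connected central ones.
\qed
\end{corollary}

Taking $N = Z^0$ in that theorem, we obtain:

\begin{corollary}\label{cor:center}
$G/Z^0$ is an affine ind-group. In particular, every connected ind-group
with discrete center is affine.
\qed
\end{corollary}

At the other extreme, $G = G_{\ant}$ whenever $G$ is anti-affine. Thus:

\begin{corollary}\label{cor:antiaffine}
Every anti-affine connected ind-group is commutative and nested. If all
the $G_n$ are complete, then $G$ is an increasing union of abelian
varieties.
\qed
\end{corollary}

For transformation groups, the anti-affine part is finite-dimensional:

\begin{corollary}\label{cor:action}
Let $G$ act faithfully on an irreducible variety $X$. Then $G_{\ant}$ is
an algebraic group of dimension at most $3 \dim(X)$. Moreover, $G$ is
affine if it has a fixed point, or if every rational map from $X$ to an
abelian variety is constant.
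\end{corollary}

\begin{proof}
Let $E \subseteq G$ be an anti-affine algebraic subgroup. By
\cite[Sec.~2]{Br09}, $E$ is an extension of an abelian variety $A$ by
the product of a torus $T$ and a vector group of dimension at most
$\dim(A)$. We have $\dim(T) \leq \dim(X)$, since $T$ acts faithfully.
The isotropy groups of $E$ are affine (see \cite[Lem.~3.2]{BR07}), and
hence $\dim(A) \leq \dim(X)$. So $\dim(E) \leq 3 \dim(X)$. The product of
two such central subgroups is again anti-affine. Thus, one of maximal
dimension contains all the others, and equals $G_{\ant}$.

If $G$ has a fixed point, then $E$ is an isotropy group, hence affine
and trivial. Finally, by the Nishi--Matsumura theorem \cite{Ma63}, $E$
has a homomorphism with affine kernel to the Albanese variety of the
smooth locus of $X$. So $E$ is trivial if that Albanese variety is.
\end{proof}

The next example accounts for the form of Theorem \ref{thm:chevalley},
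and for the closure in the definition of $G_{\ant}$.

\begin{example}\label{ex:torsion}
Let $A$ be an elliptic curve. Choose $a_i \in A$ and
$\zeta_i \in \bG_m$, both of order the $i$th prime number. Let $G_n$ be
the quotient of $A \times \bG_m^n$ obtained by identifying $a_i$ with
the element $\zeta_i$ of the $i$th factor $\bG_m$, for all $i \leq n$.
The natural maps $A \to G_n \to G_{n+1}$ are closed immersions, so that
$G := \bigcup G_n$ is a normal connected ind-group with $G_{\ant} = A$.

A morphism from $G$ to an abelian variety, sending $e$ to $0$, is a
homomorphism on each $G_n$. It kills the tori, hence all the $a_i$, hence
$A$. So it is constant. The exact sequence of Theorem
\ref{thm:chevalley} has the dense subgroup $\bigcup \bG_m^n$ as its
kernel, and $A/\langle a_1,a_2,\ldots \rangle$ as its quotient.

Now exchange the roles of $A$ and $\bG_m$. In the resulting ind-group
$G'$, the union of the anti-affine algebraic subgroups is the proper
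subgroup $\bigcup A^n$. It contains all the $\zeta_i$, and hence
$G'_{\ant} = G'$.
\end{example}

\begin{remarks}
(i) Our results do not extend to all ind-monoids. Indeed, the non-zero
polynomials in one variable, taken up to scalars, form a commutative
cancellative ind-monoid $\bP^\infty = \bigcup \bP^n$. Every morphism from
it to an affine variety or to an abelian variety is constant, and its only
algebraic submonoid is the trivial one. We do not know whether the
main theorem of \cite{BR07} has an analogue for ind-monoids with dense
unit group.

\smallskip\noindent
(ii) The assumption on the characteristic is used in an essential way in
Lemma \ref{lem:pole}. We leave open the case of positive characteristic.
\end{remarks}

\section{Auxiliary results}
\label{sec:auxiliary}

Some intermediate quotients will not be known to be ind-varieties. So we
consider \emph{ind-group spaces}, defined like ind-groups except that
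the $G_n$ are reduced separated algebraic spaces of finite type. We
keep the terms ``closed subvariety'' and ``algebraic subgroup'' in this
setting, and ``connected'' means that the $G_n$ may be chosen
irreducible.

Let $Z$ be a connected central algebraic subgroup of an ind-group $G$.
Replacing $G_n$ with the closure of $G_n Z$, we may assume that $G_n$ is
$Z$-stable. The graph of the action,
$G_n \times Z \to G_n \times G_n$, is a closed immersion, as it is the
pull-back of $Z$ under $(x,y) \mapsto x^{-1}y$. By \cite[Cor.~6.3]{Ar74},
$G_n$ is thus a $Z$-torsor over a reduced separated algebraic space
$G_n/Z$ of finite type. So $G/Z = \bigcup G_n/Z$ is an ind-group space.

We will test properness on curves. Namely, a morphism $f : X \to Y$ of
separated algebraic spaces of finite type is proper provided that, for
any point $c$ of a smooth curve $C$, a morphism
$\gamma : C \setminus \{c\} \to X$ extends to $C$ whenever
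$f \circ \gamma$ does. This is a standard consequence of Chow's lemma.

From now on, $G$ is an ind-group space. Put $\fg := \bigcup T_e G_n$, and
let $D$ be the union of the continuous duals of the complete local rings
$\hO_{G_n,e}$. The product of $G$ makes $D$ an irreducible cocommutative
Hopf algebra, whose primitive elements form $\fg$. Thus $\fg$ is a Lie
algebra, and $D$ is its enveloping algebra (see
\cite[Thm.~13.0.1]{Sw69}). The Lie algebra of $G/Z$ above is
$\fg/\Lie(Z)$.

A \emph{formal arc} over a field $K \supseteq \bk$ is a morphism
$\varphi : \Spec K[[u]] \to G_n$ sending the closed point to $e$.
It amounts to a local homomorphism
$\varphi^* : \hO_{G_n,e} \to K[[u]]$, and is determined by the series
$$
\varphi^\flat = \sum_{j \geq 0} \varphi_j u^j,
$$
where $\varphi_j \in D \otimes K$ sends $f$ to the coefficient of $u^j$
in $\varphi^*(f)$. We have $\varphi_0 = 1$ and
$(\varphi \psi)^\flat = \varphi^\flat \psi^\flat$. The same applies
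to power series in several variables.

Given a morphism $f : S \to G$ from a smooth variety, the map
$(x,y) \mapsto f(x)^{-1} f(y)$ sends the diagonal to $e$. Its
differential along the diagonal is the \emph{Maurer--Cartan form}
$$
\omega_f = f^{-1} df \in H^0(S,\Omega^1_S) \otimes \fg.
$$
It vanishes if and only if $f$ is locally constant. Likewise, a
$\bk((t))$-point $\gamma$ of $G$ has a Maurer--Cartan form $w(t)\,dt$,
where $w \in \fg \otimes \bk((t))$ is the tangent vector
$\gamma(t)^{-1}\gamma(t + \varepsilon)$, $\varepsilon^2 = 0$.
A formal arc $\varphi$ has a Maurer--Cartan form $\eta(u)\,du$, and
\begin{equation}\label{eqn:ode}
\partial_u \varphi^\flat = \varphi^\flat \, \eta.
\end{equation}

A \emph{representation} $\rho$ of $G$ is a linear action on a vector
space $M$ of at most countable dimension, such that $G \times M \to M$
is a morphism; here $M$ is filtered by finite-dimensional subspaces.
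Differentiating the conjugation maps $G_n \times G_n \to G_m$ at $e$ in
the second variable yields the adjoint representation $\Ad$ in $\fg$.
The chain rule gives, as in \cite[Sec.~2]{PZ26},
\begin{equation}\label{eqn:rules}
\omega_{f f'} = \Ad(f')^{-1} \omega_f + \omega_{f'}, \qquad
d\bigl(\rho(f) v\bigr) = \rho(f) \, d\rho(\omega_f) \, v
\quad (v \in M).
\end{equation}

For an irreducible closed subvariety $X \subseteq G$, choose a proper
birational morphism $\pi : X' \to X$, where $X'$ is a smooth variety. Let
$$
V(X) \subseteq \fg
$$
be the smallest subspace in which $\omega_\pi$ has its coefficients. It
is \emph{finite-dimensional}, and is spanned by the $x^{-1} T_x X$, where
$x$ runs over any dense subset of the smooth locus.

\begin{lemma}\label{lem:span}
{\rm (i)} The Maurer--Cartan form of any $\bk((t))$-point of $X$, and
hence of any morphism from a smooth curve to $X$, has its coefficients
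in $V(X)$.

\smallskip\noindent
{\rm (ii)} For any homomorphism $q : G \to G'$, we have
$V\bigl(\overline{q(X)}\bigr) = dq\bigl(V(X)\bigr)$.
\end{lemma}

\begin{proof}
A $\bk((t))$-point lifts to $X'$ over some $\bk((t^{1/r}))$; this gives
(i). Assertion (ii) follows from the generic smoothness of
$X \to \overline{q(X)}$.
\end{proof}

\begin{lemma}\label{lem:center}
Assume that $G$ is connected.

\smallskip\noindent
{\rm (i)} The kernel of $\Ad$ is the center of $G$.

\smallskip\noindent
{\rm (ii)} Any irreducible closed subvariety $X$ of the center, containing
$e$, generates a connected algebraic subgroup. Thus, every closed
connected central subgroup is nested.
\end{lemma}

\begin{proof}
(i) This is proved in \cite{FK18} for affine ind-groups. In general,
assume that $\Ad(g)$ is trivial, and let $\pi$ be a resolution of $G_n$.
Then $g \pi g^{-1}$ and $\pi$ have the same Maurer--Cartan form. By
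(\ref{eqn:rules}), $g \pi g^{-1} \pi^{-1}$ is constant, and hence equal to
$e$. The converse is clear.

(ii) The closure $Y_r$ of $(X X^{-1})^r$ is dominated by $(X')^{2r}$. By
(\ref{eqn:rules}), the Maurer--Cartan form of $(X')^{2r} \to G$ has its
coefficients in $V(X)$. So $\dim(Y_r) \leq \dim V(X)$, and the increasing
sequence of irreducible subvarieties $Y_r$ is stationary. Its union is
an algebraic group, generated by its dense constructible subset
$(X X^{-1})^r$ for $r \gg 0$.
\end{proof}

We come to the key lemma.

\begin{lemma}\label{lem:pole}
Let $C$ be a smooth irreducible curve, $t$ a local parameter at
$c \in C$, and $\gamma : C \setminus \{c\} \to G$ a morphism. Write
$\omega_\gamma = w(t)\,dt$.

\smallskip\noindent
{\rm (i)} If $w$ is regular at $c$, then $\gamma$ extends to $C$.

\smallskip\noindent
{\rm (ii)} If $w$ has a pole at $c$ with leading coefficient
$\xi \in \fg$, then $\xi \in \Lie(H)$ for a connected algebraic subgroup
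$H$ with the following property: $H$ lies in the kernel of every
representation or homomorphism of $G$ whose differential kills $\xi$.
\end{lemma}

\begin{proof}
Choose $m$ such that $\delta(x,y) := \gamma(x)^{-1}\gamma(y)$ takes its
values in $G_m$, and put $K := \bk((s))$. Let $\tau \in \bk[[s,u]]$
satisfy $\tau(s,0) = s$. Then $t \mapsto \tau$ defines a homomorphism
$\bk((t)) \to K[[u]]$, and
$$
\psi := \gamma(s)^{-1} \gamma(\tau)
$$
is a formal arc in $G_m$ over $K$. Its Maurer--Cartan form is
$\eta \, du$, where $\eta = w(\tau)\, \partial_u \tau$. Writing
$\eta = \sum \eta_j u^j$, Equation (\ref{eqn:ode}) becomes
$$
(j+1) \, \psi_{j+1} = \sum_{i=0}^j \psi_i \, \eta_{j-i}.
$$
So if $\eta \in \fg \otimes \bk[[s,u]]$, then all the $\psi_j$ lie in
$D \otimes \bk[[s]]$. In that case, $\psi$ comes from a morphism
$$
\Psi : \Spec \bk[[s,u]] \to G_m.
$$

(i) Take $\tau = s + u$, so that $\Psi$ is defined. Identify $\bk[[s,u]]$
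with the complete local ring of $C \times C$ at $(c,c)$; then $\Psi$ and
$\delta$ agree at the generic point. Hence the closure of the graph of
$\delta$ in $C \times C \times G_m$ becomes the graph of $\Psi$ after the
flat base change to $\bk[[s,u]]$. By faithfully flat descent, this closure
projects isomorphically onto a neighborhood of $(c,c)$. Thus, $\delta$ is
defined at $(a,c)$ for some $a \neq c$, and
$\gamma(y) = \gamma(a)\,\delta(a,y)$ is defined at $c$.

(ii) Let $n \geq 1$ be the order of the pole, and take
$\tau = s \exp(s^{n-1}u)$. Then
$$
\eta = s^{n-1} \tau \, w(\tau) =
\exp\bigl((1-n)s^{n-1}u\bigr) \, \tau^n w(\tau)
$$
lies in $\fg \otimes \bk[[s,u]]$, and is congruent to $\xi$ modulo $s$.
Setting $s = 0$ in $\Psi$, we obtain a formal arc $\varphi$ in $G_m$ over
$\bk$, such that
$$
\varphi^\flat = \exp(u \xi).
$$
Let $H$ be the closure of its image, an irreducible closed subvariety of
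$G_m$ tangent to $\xi$. We have $\varphi(u)\varphi(v) = \varphi(u+v)$
and $\varphi(u)^{-1} = \varphi(-u)$. Moreover,
$\bigl(\varphi(u),\varphi(v)\bigr)$ has dense image in $H \times H$, since
$\bk[[u]] \otimes \bk[[v]]$ embeds in $\bk[[u,v]]$. So $H$ is a subgroup.

If $d\rho(\xi) = 0$ for a representation $\rho$, then $\rho(\varphi)$ is
constant by (\ref{eqn:rules}). If $dq(\xi) = 0$ for a homomorphism $q$,
then $(q \circ \varphi)^\flat = 1$. In both cases, $H$ lies in the
kernel.
\end{proof}

Finally, we need a result of commutative algebra, akin to the
Nullstellensatz with nilpotents of \cite{EH79}.

\begin{lemma}\label{lem:descent}
Let $R \subseteq B$ be a finite extension of complete noetherian local
$\bk$-algebras with residue field $\bk$, and let $J$ be the kernel of
the product map $B \hot_\bk R \to B$. Then there is an integer $c$ such
that any $z \in B$ satisfying
$$
1 \otimes z \in B \hot_\bk R + J^c \, (B \hot_\bk B)
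$$
lies in $R$.
\end{lemma}

\begin{proof}
We show that for any finite $R$-module $M$, the natural map
\begin{equation}\label{eqn:jets}
M \to \bigl((B \hot_\bk R)/J^c\bigr) \otimes_R M
\end{equation}
is injective for $c \gg 0$, where $R$ acts via the second factor. The
lemma is the case $M = B/R$. By primary decomposition, we may assume
that $M$ has a unique associated prime $\fp$. Then $M$ is a module over
some $R' := R/\fp^r$, and it embeds in $M_\fp$.

Choose a local homomorphism $P := \bk[[t_1,\ldots,t_d]] \to R$ such that
$P \to R/\fp$ is finite and injective, and a prime $\fq$ of $B$ above
$\fp$. Let $F \subseteq L$ be the fraction fields of $P$ and $B/\fq$.
Then $R'$ is finite over $P$, and $F \otimes_P R' = R'_\fp$. The local ring
$(B/\fq) \otimes_P R'$ is complete, so that we have homomorphisms
$$
B \hot_\bk R \to (B/\fq) \otimes_P R' \to
\Lambda := L \otimes_F R'_\fp.
$$
The ring $\Lambda$ is artinian, and $J$ is sent to the kernel $\fm$ of the
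product map $\Lambda \to L$. Hence $J^c$ is sent to $0$ in $\Lambda_\fm$
for $c \gg 0$. But $\Lambda_\fm$ is faithfully flat over the artinian
local ring $R'_\fp$. So $M \to \Lambda_\fm \otimes_R M$ is injective, and
it factors through (\ref{eqn:jets}).
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

The proof has two parts: a criterion for affineness, and the construction
of central quotients. We start with the former.

\begin{theorem}\label{thm:finite}
Let $\rho$ be a representation of a connected ind-group space $G$, and $X$
an irreducible closed subvariety of $G$. Assume that
$V(X) \cap \Lie(H) = 0$ for every connected algebraic subgroup $H$ of
$\Ker(\rho)$. Then finitely many matrix coefficients of $\rho(x)$ and
$\rho(x)^{-1}$ define a finite morphism from $X$ to an affine space. In
particular, $X$ is an affine variety.
\end{theorem}

\begin{proof}
1) Let $M$ be the space of $\rho$. As $V(X)$ is finite-dimensional, there
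is a finite-dimensional subspace $M_0 \subseteq M$ such that every element
of $V(X)$ that kills $M_0$ kills $M$. Choose finite-dimensional subspaces
$M_1 \supseteq \rho(X) M_0$ and $M_2 \supseteq \rho(X)^{-1} M_1$, and
define
$$
\Phi : X \to \Hom(M_0,M_1) \times \Hom(M_1,M_2), \quad
x \mapsto \bigl(\rho(x)\vert_{M_0}, \rho(x)^{-1}\vert_{M_1}\bigr).
$$

2) We check that $\Phi$ is proper. Let $\gamma : C \setminus \{c\} \to X$
be such that $\Phi \circ \gamma$ extends to $C$, and write
$\omega_\gamma = w(t)\,dt$. For any $v \in M_0$, the function
$$
d\rho(w)\, v = \rho(\gamma)^{-1} \, \frac{d}{dt}\bigl(\rho(\gamma) v\bigr)
$$
is regular at $c$. Suppose that $w$ has a pole, with leading coefficient
$\xi \neq 0$. Then $\xi$ kills $M_0$, and $\xi \in V(X)$ by Lemma
\ref{lem:span}; hence $d\rho(\xi) = 0$. By Lemma \ref{lem:pole}(ii),
$\xi$ is tangent to a connected algebraic subgroup of $\Ker(\rho)$,
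contrary to our assumption. So $w$ is regular, and $\gamma$ extends by
Lemma \ref{lem:pole}(i).

3) It remains to see that every morphism $f : C \to X$ from a smooth
complete irreducible curve is constant. All matrix coefficients of $\rho$
and of $\Ad$ are constant on $C$. So for $c \in C$, the subvariety
$f(c)^{-1} f(C)$ lies in $\Ker(\rho) \cap \Ker(\Ad)$. By Lemma
\ref{lem:center}, it generates a connected algebraic subgroup
$H \subseteq \Ker(\rho)$. Then $\omega_f$ has its coefficients in
$V(X) \cap \Lie(H) = 0$.
\end{proof}

In the rest of this section, $G$ is a connected ind-group. Given a closed
subvariety $X$ and a connected central algebraic subgroup $Z$, we denote
by $X_Z$ the closure of the image of $X$ in $G/Z$.

\begin{corollary}\label{cor:local}
For any irreducible closed subvariety $X \subseteq G$, there is an
anti-affine algebraic subgroup $E$ such that $X_N$ is affine for
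every connected central algebraic subgroup $N$ containing $E$.
\end{corollary}

\begin{proof}
Choose a connected central algebraic subgroup $Z$ such that
$V(X) \cap \Lie(Z)$ has maximal dimension. Let $E := Z_{\ant}$, so that
$Z/E$ is affine by Rosenlicht's theorem. Given $N \supseteq E$, put
$Z' := ZN$.

The adjoint representation of $G$ descends to a representation $\rho$ of
$G/Z'$. Let $H$ be a connected algebraic subgroup of $\Ker(\rho)$. Its
preimage $\widetilde{H} \subseteq G$ is a connected algebraic subgroup
containing $Z$, and is central by Lemma \ref{lem:center}. Hence
$V(X) \cap \Lie(\widetilde{H}) \subseteq \Lie(Z)$ by maximality. In view of
Lemma \ref{lem:span}, this gives $V(X_{Z'}) \cap \Lie(H) = 0$. So
$X_{Z'}$ is affine by Theorem \ref{thm:finite}.

Now $G/N \to G/Z'$ is a torsor under $Z'/N$, which is affine as a quotient
of $Z/E$. Since $X_N$ is closed in the preimage of $X_{Z'}$, it is
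affine too.
\end{proof}

If $G_{\ant}$ is finite-dimensional, this already shows that $G/G_{\ant}$
is affine. The general case requires a passage to the limit.

\begin{theorem}\label{thm:quotient}
Let $N$ be a closed connected central subgroup of $G$, filtered by
connected algebraic subgroups $N_i$ (Lemma \ref{lem:center}). For any
irreducible closed subvariety $X \subseteq G$, the natural map
$X_{N_i} \to X_{N_{i+1}}$ is an isomorphism for $i \gg 0$. Moreover, $G/N$
is an ind-group space, filtered by the stable values of the
$(G_n)_{N_i}$.
\end{theorem}

\begin{proof}
Write $X_i := X_{N_i}$, $\fn_i := \Lie(N_i)$ and $\fn := \bigcup \fn_i$.
We may assume that $\fn$ is infinite-dimensional. The argument is divided
into six steps.

1) \emph{For $j \geq i \gg 0$, the map $X_i \to X_j$ is finite and
surjective.} Indeed, take $i$ so large that
$V(X) \cap \fn \subseteq \fn_i$. Then $V(X_i)$ injects into $\fg/\fn_j$.
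So the Maurer--Cartan form of a curve in $X_i$ is regular at a point
(resp.~zero) as soon as this holds for the image of the curve in $X_j$.
By Lemma \ref{lem:pole}(i), the dominant map $X_i \to X_j$ is proper, and
it contracts no curve.

2) \emph{If $e \in X$, then $e$ is the only point of $X_i$ above
$e \in X_j$, for $j \geq i \gg 0$.} Indeed, fix $i_0$ as in Step 1. The
preimage of $X_{i_0}$ in $G$ is a closed subvariety which maps onto $X_i$
for all $i \geq i_0$. Its intersection with $N$ is contained in $N_i$ for
$i \gg 0$.

3) We claim that the first assertion follows from:
\begin{equation}\label{eqn:local}
\text{if } e \in X, \text{ then } \hO_{X_j,e} \to \hO_{X_i,e}
\text{ is bijective for } j \geq i \gg 0.
\end{equation}
Indeed, let $X$ be arbitrary, and apply (\ref{eqn:local}) and Step 2 to
the closure $Y$ of $X^{-1}X$. We find that the scheme-theoretic fiber of
$Y_i \to Y_j$ at $e$ is the reduced point $e$. The map
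$(x,y) \mapsto x^{-1}y$ sends $X_i \times_{X_j} X_i$ to this fiber, so that
$X_i \to X_j$ is a monomorphism. It is also finite and surjective, with
reduced target; hence it is an isomorphism.

4) We now assume that $e \in X$, so that
$X \subseteq Y := \overline{X^{-1}X}$. To prove (\ref{eqn:local}), we may
replace $G$ with the ind-group space $G/N_i$ for a large $i$. Thus, we may
assume that $V(Y) \cap \fn = 0$, and that all the maps $X \to X_i$ are
finite and surjective, with $e$ as the only point above $e$. Then each
$\hO_{X_i,e}$ is a subring of $B := \hO_{X,e}$.

We use exponential coordinates. Symmetrization identifies the coalgebra
$D$ with the symmetric coalgebra of $\fg$. So each linear form $\lambda$
on $\fg$ extends to $D$, by zero in degrees other than $1$, and hence
defines an element of every $\hO_{G_n,e}$. Its value at an infinitesimal
point $\exp(\xi)$ is $\lambda(\xi)$. Choose a basis of $\fn$ which begins
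with a basis of each $\fn_i$, and complete it to a basis of $\fg$. Denote
the dual coordinates by $z_1,z_2,\ldots$ for the basis of $\fn$, and by
$y_1,y_2,\ldots$ for the remaining vectors. They have the following
properties.

\smallskip\noindent
(a) Any power of the maximal ideal of $\hO_{Y,e}$ contains all but finitely
many coordinates. Indeed, a finite-dimensional subspace of $D$ involves
only finitely many basis vectors.

\smallskip\noindent
(b) The $y_a$ and the $z_l$ with $l > \dim(\fn_i)$ are exponential
coordinates on $G/N_i$. They span the cotangent space of $X_i$ at $e$, and
hence generate $\hO_{X_i,e}$ topologically.

\smallskip\noindent
(c) Since $\fn$ is central, the Campbell--Hausdorff formula gives
\begin{align*}
y_a(g^{-1}h) &= P_a\bigl(y(g),y(h)\bigr), \\
z_l(g^{-1}h) &= z_l(h) - z_l(g) + Q_l\bigl(y(g),y(h)\bigr),
\end{align*}
where $P_a$ and $Q_l$ are formal series, and $P_a(y,y) = 0$.

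\smallskip

The ideal $I$ of $\hO_{Y,e}$ generated by the $y_a$ has finite colength.
Otherwise, normalizing a one-dimensional integral quotient of
$\hO_{Y,e}/I$, we obtain a non-constant formal arc $\varphi$ in $Y$ on
which all the $y_a$ vanish. Then $\varphi^\flat = \exp \nu(u)$, where the
series $\nu \neq 0$ has coefficients in $\fn$ and no constant term. The
Maurer--Cartan form of $\varphi$ is $\nu'(u)\,du$. By Lemma
\ref{lem:span}, this contradicts the equality $V(Y) \cap \fn = 0$.

Let $R$ be the closed subalgebra of $B$ generated by the $y_a$. As $B$ is a
quotient of $\hO_{Y,e}$, it is a finite module over
$\bk[[y_1,\ldots,y_r]]$ for some $r$. So $R$ is a complete noetherian
local ring, and $B$ is finite over $R$.

5) Let $J$ and $c$ be as in Lemma \ref{lem:descent}. The map
$X \times X \to Y$, $(g,h) \mapsto g^{-1}h$ induces a homomorphism
$$
\delta^* : \hO_{Y,e} \to B \hot_\bk B.
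$$
By (a), the series $P_a$ and $Q_l$ converge in $R \hot_\bk R$. By the
first formula in (c), $\delta^*(I) \subseteq J\,(B \hot_\bk B)$. For
$l \gg 0$, we have $z_l \in I^c$ by (a) again. The second formula in (c)
now yields
$$
1 \otimes z_l \in B \hot_\bk R + J^c\,(B \hot_\bk B),
$$
so that the image of $z_l$ in $B$ lies in $R$. In view of (b), we have
$\hO_{X_i,e} = R$ for $i \gg 0$. This proves (\ref{eqn:local}), and hence
the first assertion.

6) The sheaf $G/N$ is the direct limit of the $G/N_i$, and hence of the
$(G_n)_i$ over all $n$ and $i$. For fixed $n$, the limit is reached at a
finite stage, and the maps $(G_n)_i \to (G_{n+1})_i$ are closed
immersions. This proves the second assertion.
\end{proof}

We can now complete the proof of Theorem \ref{thm:main}. An anti-affine
algebraic subgroup is connected, and it is central by Lemma
\ref{lem:center}(i), since the matrix coefficients of $\Ad$ are constant on
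it. As the center of $G$ and the identity component of $G_{\ant}$ are
closed subgroups, $G_{\ant}$ is central and connected. It is nested by
Lemma \ref{lem:center}(ii).

Let $f$ be a morphism from $G$ to an affine ind-variety. Then
$$
\{ g \in G ~\vert~ f(xg) = f(x) \text{ for all } x \in G \}
$$
is a closed subgroup which contains every anti-affine algebraic subgroup,
and hence $G_{\ant}$. All the varieties involved being reduced, $f$
factors through $G/G_{\ant}$. The same argument, with $G_{\ant}$ in place
of $G$, shows that $G_{\ant}$ is anti-affine.

Finally, let $N = \bigcup N_i$ be a closed connected central subgroup
containing $G_{\ant}$. Given $n$, the subgroup $E$ attached to $G_n$ by
Corollary \ref{cor:local} lies in $N_i$ for $i \gg 0$. So the stable value
of $(G_n)_{N_i}$ is an affine variety, and $G/N$ is an affine ind-group by
Theorem \ref{thm:quotient}.
\qed

\section{Normal ind-groups and non-central quotients}
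\label{sec:normal}

Recall from \cite{Se58} that every pointed irreducible variety $X$ has a
universal pointed morphism to an abelian variety $\cA(X)$, and that
its image generates $\cA(X)$. Theorem \ref{thm:chevalley} rests on the
following:

\begin{lemma}\label{lem:albanese}
Let $X$ be a normal irreducible closed subvariety of an ind-group. Then
the Albanese morphism of $X$ is affine.
\end{lemma}

\begin{proof}
It suffices to construct one affine morphism from $X$ to an abelian
variety.

1) Choose $G_m \supseteq X^{-1}X$ and an affine open neighborhood $U$ of
$e$ in $G_m$. Put
$$
W := \{ (x,y) \in X \times X ~\vert~ x^{-1}y \in U \}.
$$
This is an open neighborhood of the diagonal, and $W \to X \times X$ is
an affine morphism. For each $y$, the open subset
$W_y := \{ x ~\vert~ (x,y) \in W \}$ is affine, since
$x \mapsto x^{-1}y$ is a closed immersion.

Let $\pi : X' \to X$ be a resolution, where $X'$ is open in a smooth
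projective variety $\overline{X}$. The complement of the preimage of $W$
in $X' \times X'$ has pure codimension $1$. Its closure in
$\overline{X} \times \overline{X}$ is thus an effective divisor $H$, which
misses the diagonal of $X'$. For $x \in X'$, the restriction of $H$ to
$\{x\} \times \overline{X}$ is an effective divisor $H_x$. Its degree is
independent of $x$, and its support lies in a proper closed subset that
depends only on $\pi(x)$. So $H_x$ takes finitely many values on each
fiber of $\pi$. The same holds after exchanging the two factors.

2) Let $a : \overline{X} \to A$ be the Albanese morphism, so that
$\Pic^0(\overline{X}) = \widehat{A}$. Up to a translation, the map
$x \mapsto [H_x]$ equals $u \circ a$ for a homomorphism
$u : A \to \widehat{A}$. By the seesaw principle, $\cO(H)$ is the tensor
product of a line bundle $L_1 \boxtimes L_2$ with the pull-back of the
Poincar\'e bundle under $ua \times a$. Exchanging the factors replaces $u$
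with its dual $\widehat{u}$.

Let $q : A \to A'$ be the quotient by the identity component of
$\Ker(u) \cap \Ker(\widehat{u})$. By Step 1, $q \circ a$ takes finitely
many values on each fiber of $\pi$. As $X$ is normal, these fibers are
connected and $q \circ a = \beta \circ \pi$ for a morphism
$$
\beta : X \to A'.
$$
Both $u$ and $\widehat{u}$ factor through $q$, and $\widehat{q}$ is
injective; hence $u = \widehat{q} \, v \, q$ for some
$v : A' \to \widehat{A'}$. So there is a line bundle $P$ on $A' \times A'$
such that
$$
\cO(H)\vert_{X' \times X'} \cong
(L_1 \boxtimes L_2) \otimes (\beta\pi \times \beta\pi)^* P.
$$

3) We show that $\beta$ is affine. Let $S \subseteq A'$ be an affine open
subset, $\Omega := \beta^{-1}(S)$ and $\Omega' := \pi^{-1}(\Omega)$; then
$\cO(\Omega') = \cO(\Omega)$. Choose sections $p_l$ of $P$ and $p_l^*$ of
$P^{-1}$ over $S \times S$ such that $\sum p_l \, p_l^* = 1$. Let $\sigma$
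be the canonical section of $\cO(H)$. Each $\sigma p_l^*$ lies in
$H^0(\Omega',L_1) \otimes H^0(\Omega',L_2)$, and hence is a finite sum of
decomposable tensors whose first factors are its restrictions to slices
$\Omega' \times \{y\}$. After reindexing, we obtain
$$
\sigma = \sum_j (s_j \boxtimes t_j) \, p_{l(j)}
$$
on $\Omega' \times \Omega'$, where each $s_j$ vanishes outside
$\pi^{-1}(W_{y_j})$ for some $y_j \in X$.

Restrict this equality to the diagonal, and divide by $\sigma$. This
yields $1 = \sum f_j$, where $f_j \in \cO(\Omega)$ vanishes outside
$W_{y_j}$. So $\Omega_{f_j}$ is a principal open subset of the affine
variety $W_{y_j} \cap \beta^{-1}(S)$. As the $f_j$ generate the unit ideal
and the $\Omega_{f_j}$ are affine, $\Omega$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chevalley}]
The $\alpha_n$ are affine by Lemma \ref{lem:albanese}, and they define a
map $\alpha$ by their universal property. Any morphism from a product of
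two irreducible varieties to an abelian variety is a sum of morphisms
defined on the factors (see \cite[Chap.~II, Sec.~1]{La59}). So, choosing
$m \geq n$ such that $G_m$ contains $G_n^{-1}G_n$, we have
\begin{equation}\label{eqn:additive}
\alpha_m(x^{-1}y) = \alpha_m(y) - \alpha_m(x) \quad (x,y \in G_n).
\end{equation}
Thus, $\alpha$ is a homomorphism. It is surjective, since $\alpha_n(G_n)$
generates $\cA(G_n)$. Its kernel is the increasing union of the affine
varieties $K_n := \alpha_n^{-1}(0)$. Finally, $K_n^{-1} K_n \subseteq K_m$
by (\ref{eqn:additive}), so that this union is an affine ind-group.
\end{proof}

We conclude by showing that Theorem \ref{thm:quotient} has no analogue for
arbitrary closed normal subgroups.

\begin{proof}[Proof of Theorem \ref{thm:noquotient}]
Let $\fm := (x,y) \subset \bk[x,y]$. For a non-zero column vector $v$ with
entries $a,b$, put
$$
\ell_v := ax + by, \qquad
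n_v := \begin{pmatrix} -ab & a^2 \\ -b^2 & ab \end{pmatrix}.
$$
The kernel and the image of $n_v$ are spanned by $v$. Let $G$ be the
subgroup of $\SL_2(\bk[x,y])$ generated by the groups
$$
U_v := \{ 1 + f n_v ~\vert~ f \in \bk \, \ell_v + \fm^2 \}
\quad (v \in \bk^2 \setminus \{0\}).
$$
The linear part in $x,y$ of any element of $G$ lies in the span $W$ of the
$\ell_v n_v$. Identifying $\ell_w n_v$ with $w \otimes v \otimes v$, we see
that $W$ consists of the symmetric tensors. In particular,
\begin{equation}\label{eqn:symmetric}
\ell_w n_v \in W \quad \text{if and only if} \quad w \in \bk v.
\end{equation}

1) Let $G_d$ be the closure, in the space of matrices of degree at most
$d^2$, of the set of products of $d$ elements of $\bigcup U_v$ of degree at
most $d$. The $G_d$ are irreducible affine varieties, and their union is
a connected ind-group containing $G$. We claim that it equals $G$.

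Put $K := \bk((t))$. Any point of $G_d$ is the value at $t = 0$ of a
product
$$
g = u_1 \cdots u_d \in \SL_2\bigl(\bk[[t]][x,y]\bigr),
$$
where $u_i = 1 + f_i n_{v_i}$, the vector $v_i \in \bk[[t]]^2$ is non-zero
modulo $t$, and $f_i \in K \ell_{v_i} + \fm^2 K[x,y]$. We denote
reduction modulo $t$ by a bar.

Let $\cO$ be the ring of the Gauss valuation on $K(x,y)$; it is a discrete
valuation ring with residue field $\bk(x,y)$. Consider the tree of
homothety classes of $\cO$-lattices in $K(x,y)^2$ (see
\cite[Chap.~II]{Se80}), with base vertex $o := [\cO^2]$. Let $\Gamma$ be
the group of matrices in $\SL_2(K[x,y])$ that equal $1$ at $x = y = 0$.
If $\gamma o = a o$, where $\gamma \in \Gamma$ and $a \in \GL_2(K)$, then
$a^{-1}\gamma \in \GL_2(\bk[[t]][x,y])$ after rescaling $a$ by a power of
$t$. Setting $x = y = 0$, we find that $a o = o$. So the vertices
$$
o_r(v_i) := [\cO v_i + t^r \cO^2] \quad (r \geq 1)
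$$
do not lie in the orbit $\Gamma o$.

For $r \gg 0$, the vertex $o_r(v_i)$ is fixed by $u_i$. Thus,
$$
o, \ o_1(v_i), \ \ldots, \ o_r(v_i) = u_i o_r(v_i), \ \ldots, \
u_i o_1(v_i), \ u_i o
$$
is a path with no interior vertex in $\Gamma o$. Translate it by
$u_1 \cdots u_{i-1}$ and concatenate; this gives a closed path from $o$ to
$go = o$. Cutting it at each visit to $o$, we write $g$ as a product of
subwords $h = u_i \cdots u_j$ which fix $o$, and whose paths meet $o$ only
at their ends. In a tree, such a path leaves and returns by the same edge.
Hence $h \, o_1(v_j) = o_1(v_i)$, that is,
$$
\bar{h} \, \bar{v}_j = \phi \, \bar{v}_i
$$
for some $\phi \in \bk[x,y]$. As $\bar{h} \in \SL_2(\bk[x,y])$, the
polynomial $\phi$ is constant. Setting $x = y = 0$, we see that $\bar{h}$
fixes $\bar{v}_j$. So $\bar{h} = 1 + f n_{\bar{v}_j}$ for some
$f \in \fm$. The linear part of $h$ lies in $W \otimes K$, and hence that
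of $\bar{h}$ lies in $W$. By (\ref{eqn:symmetric}),
$\bar{h} \in U_{\bar{v}_j}$. Thus $\bar{g} \in G$, as claimed.

2) Let $\rho : G \to G' := \SL_2(\bk[x])$ be given by setting $y = 0$. The
subgroups $1 + x\bk[x] \, n_v$, where $[v] \in \bP^1$, generate their free
product in $G'$. Indeed, the leading coefficient of a reduced word is a
non-zero multiple of $n_{v_1} \cdots n_{v_r} \neq 0$. The group $\rho(G)$
is generated by the subgroups $\rho(U_v)$ of these free factors, and
$\rho(U_{(0,1)}) = 1 + x^2 \bk[x] \, n_{(0,1)}$. Therefore,
$$
g_0 := 1 + x \, n_{(0,1)} \notin \rho(G).
$$
On the other hand, consider the curve
$$
\gamma : \bA^1 \setminus \{0\} \to G, \quad
a \mapsto 1 + (x + a^{-1}y) \, n_{(a,1)}.
$$
Then $\rho \circ \gamma$ extends to $\bA^1$, with value $g_0$ at $0$. So
$\rho(G)$ is not closed.

3) Assume that $Q := G/\Ker(\rho)$ is an ind-group. Then $\rho$ is the
composition of a surjective homomorphism $q : G \to Q$ and an injective
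homomorphism $\iota : Q \to G'$. If the Maurer--Cartan form of
$q \circ \gamma$ had a pole at $0$, then its leading coefficient would be
killed by $d\iota$. By Lemma \ref{lem:pole}(ii), $\Ker(\iota)$ would then
contain a non-trivial algebraic subgroup. So this form is regular, and
$q \circ \gamma$ extends to $\bA^1$ by Lemma \ref{lem:pole}(i). But then
$g_0 \in \iota(Q) = \rho(G)$, a contradiction.
\end{proof}

\begin{thebibliography}{CKRS26}

\bibitem[Ar74]{Ar74}
M.~Artin, \emph{Versal deformations and algebraic stacks},
Invent. Math. \textbf{27} (1974), 165--189.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[Br09]{Br09}
M.~Brion, \emph{Anti-affine algebraic groups},
J. Algebra \textbf{321} (2009), 934--952.

\bibitem[Br17]{Br17}
M.~Brion, \emph{Some structure theorems for algebraic groups},
Proc. Sympos. Pure Math. \textbf{94} (2017), 53--126.

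\bibitem[BR07]{BR07}
M.~Brion and A.~Rittatore, \emph{The structure of normal algebraic
monoids}, Semigroup Forum \textbf{74} (2007), 410--422.

\bibitem[CKRS26]{CKRS26}
S.~Cantat, H.~Kraft, A.~Regeta and I.~van Santen, \emph{Solvable
automorphism groups of varieties}, arXiv:2605.13515.

\bibitem[CRX23]{CRX23}
S.~Cantat, A.~Regeta and J.~Xie, \emph{Families of commuting
automorphisms, and a characterization of the affine space},
Amer. J. Math. \textbf{145} (2023), 413--434.

\bibitem[CG25]{CG25}
X.~Chen and F.~Gounelas, \emph{When is the diagonal contractible?},
arXiv:2507.21889.

\bibitem[Ch60]{Ch60}
C.~Chevalley, \emph{Une d\'emonstration d'un th\'eor\`eme sur les groupes
alg\'ebriques}, J. Math. Pures Appl. \textbf{39} (1960), 307--317.

\bibitem[EH79]{EH79}
D.~Eisenbud and M.~Hochster, \emph{A Nullstellensatz with nilpotents and
Zariski's main lemma on holomorphic functions},
J. Algebra \textbf{58} (1979), 157--161.

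\bibitem[FK18]{FK18}
J.-P.~Furter and H.~Kraft, \emph{On the geometry of the automorphism
groups of affine varieties}, arXiv:1809.04175.

\bibitem[KSY23]{KSY23}
M.~Kamensky, S.~Starchenko and J.~Ye, \emph{Peterzil--Steinhorn subgroups
and $\mu$-stabilizers in ACF}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[Ku02]{Ku02}
S.~Kumar, \emph{Kac--Moody groups, their flag varieties and
representation theory}, Birkh\"auser, 2002.

\bibitem[La59]{La59}
S.~Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem[Ma63]{Ma63}
H.~Matsumura, \emph{On algebraic groups of birational transformations},
Atti Accad. Naz. Lincei Rend. \textbf{34} (1963), 151--155.

\bibitem[PZ26]{PZ26}
A.~Perepechko and M.~Zaidenberg, \emph{Solvability and nilpotence of
ind-groups via tangent curves}, arXiv:2610.35418.

\bibitem[Pe76]{Pe76}
D.~Perrin, \emph{Approximation des sch\'emas en groupes, quasi compacts
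sur un corps}, Bull. Soc. Math. France \textbf{104} (1976), 323--335.

\bibitem[PS99]{PS99}
Y.~Peterzil and C.~Steinhorn, \emph{Definable compactness and definable
subgroups of o-minimal groups},
J. London Math. Soc. \textbf{59} (1999), 769--786.

\bibitem[Ro56]{Ro56}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups},
Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Se58]{Se58}
J.-P.~Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese},
S\'eminaire Chevalley \textbf{4} (1958--1959), Expos\'e 10.

\bibitem[Se80]{Se80}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sh66]{Sh66}
I.~R.~Shafarevich, \emph{On some infinite-dimensional groups},
Rend. Mat. e Appl. \textbf{25} (1966), 208--212.

\bibitem[Sw69]{Sw69}
M.~E.~Sweedler, \emph{Hopf algebras}, Benjamin, 1969.

\end{thebibliography}

\end{document}
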